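\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Onr}{\mathcal{O}_{\mathfrak{p}}^{\mathrm{nr}}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Res}{\operatorname{Res}}

\title[Irreducibility from the critical point criteria]{Irreducibility from the Critical Point Criteria for Monogenicity}
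\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $K$ be a number field and let $f(x)\in\mathcal{O}_K[x]$ be monic of degree at least $2$. K\"onig, Smith, and Wolske used the critical points of $f(x)$ to decide when the polynomials $f^n(x)-a$ are monogenic, under the hypothesis that all of them are irreducible. We show that their criteria force this irreducibility. If $f(x)$ is post-critically finite, this is true for every $a\in\mathcal{O}_K$. For arbitrary $f(x)$ it is true, for all $n$ at once, apart from finitely many $a$ and one explicit family in which only $n=1$ has to be tested. Both kinds of exception occur. Over $\mathbb{Q}$ we bound the exceptional $a$ explicitly.
\end{abstract}

\maketitle

\section{Introduction and main result}

Fix a number field $K$ and write $\Ocal_K$ for its ring of integers. A polynomial in $\Ocal_K[x]$ with unit leading coefficient is \textit{monogenic} if it is irreducible over $K$ and a root $\alpha$ satisfies $\Ocal_{K(\alpha)}=\Ocal_K[\alpha]$. Throughout, $f(x)\in\Ocal_K[x]$ has degree $d\ge2$ and leading coefficient $u\in\Ocal_K^\times$, and $f^n(x)$ is its $n$-th iterate. For $a\in\Ocal_K$, the pair $(f(x),a)$ is \textit{dynamically monogenic} if $f^n(x)-a$ is monogenic for every $n\ge1$. Such a pair produces an infinite tower of number fields with explicit rings of integers.

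K\"onig, Smith, and Wolske \cite{KSW} gave local criteria for this property, valid once every $f^n(x)-a$ is known to be irreducible. That hypothesis consists of infinitely many global conditions, and it is usually hard to verify. The purpose of this paper is to remove it.

We first recall the criteria. Let $\gp$ be a prime of $\Ocal_K$ whose residue field $k_\gp$ has characteristic $p$, and extend the normalized valuation $v_\gp$ of $K$ to $\ol{K_\gp}$. Given $a\in\Ocal_K$ and $N\ge1$, choose $g_\gp(x)\in\Ocal_K[x]$ and $N_\gp$ as follows.
\begin{enumerate}[label=\textbf{\roman*.}, ref=\roman*]
\item\label{case1} If $\gp$ is non-exceptional, take $g_\gp(x)=f'(x)$ and $N_\gp=N$. The definition is recalled in Section \ref{sec:criteria}; it includes all $\gp$ with $p>d$.
\item\label{case2} For any other $\gp$ with $f'(x)\not\equiv0\bmod\gp$, let $g_\gp(x)$ be a product of monic lifts of the distinct monic irreducible factors of $f'(x)$ in $k_\gp[x]$, and take $N_\gp=N$.
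\item\label{case3} If $f'(x)\equiv0\bmod\gp$, choose $g_\gp(x)$ with $g_\gp(x)^p\equiv f(x)-a\bmod\gp$, and take $N_\gp=1$.
\end{enumerate}
We say that $(f(x),a)$ \textit{satisfies the critical point criteria to level $N$} if
\begin{equation}\label{eq:criteria}
v_\gp\big(f^n(\theta)-a\big)\le1\quad\text{for all $\gp$, all roots $\theta\in\ol{K_\gp}$ of $g_\gp(x)$, and all $1\le n\le N_\gp$.}
\end{equation}
According to \cite[Theorem 1.1]{KSW}, if the polynomials $f^n(x)-a$ with $n\le N$ are irreducible, then they are all monogenic exactly when \eqref{eq:criteria} holds.

One family of base points needs separate mention. We say that $a\in\Ocal_K$ is \textit{of Kummer type} if
\[
f(x)=c+uQ(x)^k\qquad\text{and}\qquad (a-c)\Ocal_K=\Ocal_K+c\,\Ocal_K
\]
for some $k\ge2$, some monic $Q(x)\in K[x]$, and some $c\in K\setminus\Ocal_K$. At most one $c$ is possible for a given $f(x)$, since the fiber over $c$ contains at least $d/2$ of the $d-1$ critical points. So the $a$ of Kummer type, if there are any, lie in a single set $c+\gamma\Ocal_K^\times$. Finally, $f(x)$ is \textit{post-critically finite} (\textit{PCF}) if each critical point has a finite forward orbit. Our main result is the following.

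\begin{theorem}[The Critical Point Criteria Imply Irreducibility]\label{Thm:Main}
Let $K$ be a number field, and let $f(x)\in\Ocal_K[x]$ have degree $d\ge2$ and unit leading coefficient. There is a finite set $E\subset\Ocal_K$ with the following property. Let $a\in\Ocal_K\setminus E$, and if $a$ is of Kummer type, assume that $f(x)-a$ is irreducible. Then for every $N\ge1$,
\begin{equation}\label{eq:equiv}
\begin{gathered}
f^n(x)-a\text{ is irreducible and monogenic for all }1\le n\le N\\
\iff\ (f(x),a)\text{ satisfies the critical point criteria to level }N.
\end{gathered}
\end{equation}
Moreover:
\begin{enumerate}[label=\textbf{\arabic*.}, ref=\arabic*]
\item\label{MainPCF} If $f(x)$ is PCF, or more generally if its critical points are algebraic integers, then \eqref{eq:equiv} holds for all $a\in\Ocal_K$ and all $N$.
\item\label{MainQ} If $K=\QQ$ and $B$ is the sum of the absolute values of the coefficients of $f(x)$, then \eqref{eq:equiv} holds for all integers $a$ with $|a|>(2B)^{d^3}$ and all $N$.
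\item\label{MainN0} There is an integer $N_0$, depending only on $K$ and $f(x)$, such that \eqref{eq:equiv} holds for all $N$ and all $a\in\Ocal_K$ for which $f^{N_0}(x)-a$ is irreducible.
\end{enumerate}
\end{theorem}

Theorem \ref{Thm:Main} follows from Theorems \ref{Thm:PCF}, \ref{Thm:Q}, and \ref{Thm:Finite}. Its exceptions are necessary. In Section \ref{sec:appl} we show that, already for $f(x)=x^2+x$, the equivalence \eqref{eq:equiv} fails for infinitely many $a$ of Kummer type whenever $\Ocal_K^\times$ is infinite. We also show that its first failure can occur at any prescribed level when $K$ is chosen suitably. Thus $E$ cannot be omitted, and $N_0$ must depend on $K$. Apart from parts \ref{MainPCF} and \ref{MainQ} the theorem is not effective, since we use Roth's theorem and a qualitative equidistribution theorem.

The closest earlier results are in \cite{KSW}, which builds on \cite{Smith,SW}. There irreducibility is deduced from the criteria for $ux^d+b$ and for Chebyshev polynomials over $\QQ$ \cite[Theorems 4.1 and 4.5]{KSW}, using factorization theorems special to those families. Remark 2.9 of \cite{KSW} shows that the deduction can fail. The example given there is $f(x)=(x^2-\frac52)^2-\frac14$ with $a=0$, which is of Kummer type. Question 4.12 of \cite{KSW} asks about one further PCF family, and part \ref{MainPCF} settles the matter for every PCF polynomial. The later monogenicity criteria for compositions and iterates in \cite{JKLY,KK} again take irreducibility as a hypothesis. Reducible fibers of a single polynomial are studied, up to finite sets, in \cite{KN}. The difficulty here is that one finite set has to serve all iterates.

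The proof starts from Uchida's criterion \cite{Uchida}, as does that of \cite{KSW}. It implies that, under \eqref{eq:criteria}, complementary factors of $f^n(x)-a$ have unit resultant. For PCF polynomials this conflicts with the inseparability of $f(x)$ at the primes dividing $d$, a property noted by Aitken, Hajir, and Maire \cite[Section 4]{AHM}. In general we work at the archimedean places. When the height of $a$ is small compared with $d^n$, we play the product formula against equidistribution, a strategy familiar from \cite{BIR}. We do so on the curves $f^j(x)=f^j(y)$ for several $j$ and finish with a pigeonhole argument as in Runge's method. When the height is large, we bound the resultant from below by a Dirichlet integral. This step is in the spirit of Nehari's inequalities \cite{Nehari} and of Bost's use of potential theory to prove connectedness on arithmetic surfaces \cite{Bost}.

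\section{Establishing the criteria without irreducibility}\label{sec:criteria}

Call a nonconstant $F(x)\in\Ocal_K[x]$ with unit leading coefficient \textit{regular} if $F(x)\notin\gm^2$ for every maximal ideal $\gm$ of $\Ocal_K[x]$. We do not require $F(x)$ to be irreducible.

\begin{theorem}[Uchida's Criterion \cite{Uchida}]\label{Thm:Uchida}
An irreducible polynomial in $\Ocal_K[x]$ with unit leading coefficient is monogenic if and only if it is regular.
\end{theorem}

Following \cite[Condition 2.12]{KSW}, a prime $\gp$ is \textit{non-exceptional} if $f'(x)\not\equiv0\bmod\gp$ and the following holds. Let $\psi(x)$ be any irreducible factor of $f'(x)$ over $K$, scaled to be $\gp$-integral with nonzero reduction, and let $n\ge1$. Then each common root of the reductions of $\psi(x)$ and $f^n(x)-a$ has strictly larger multiplicity in the second.

The next lemma is essentially the argument of \cite[Section 2]{KSW}. We give a proof because we need it for reducible polynomials. Let $\Onr$ be the ring of integers of the maximal unramified extension of $K_\gp$.

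\begin{lemma}[Critical Points and Regularity]\label{Lem:Regular}
The following are equivalent.
\begin{enumerate}[label=\alph*), ref=\alph*)]
\item\label{rega} $f^N(x)-a$ is regular.
\item\label{regb} There are no $\gp$, $t\in\Onr$, and $1\le n\le N$ with
\begin{equation}\label{eq:bad}
v_\gp\big(f'(t)\big)\ge1\qquad\text{and}\qquad v_\gp\big(f^n(t)-a\big)\ge2.
\end{equation}
\item\label{regc} $(f(x),a)$ satisfies the critical point criteria to level $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every maximal ideal $\gm$ of $\Ocal_K[x]$ is the contraction of an ideal $(\gp,x-t)$ of $\Onr[x]$. The induced map of local rings is faithfully flat, and $\gm$ generates the maximal ideal of the target. Hence $F(x)\in\gm^2$ if and only if $v_\gp(F(t))\ge2$ and $v_\gp(F'(t))\ge1$. If this holds for $F(x)=f^N(x)-a$, the chain rule gives \eqref{eq:bad} at $f^{N-n}(t)$ for some $n$. Conversely, by Taylor's formula \eqref{eq:bad} depends only on $t$ modulo $\gp$. If it holds, choose $t_1\in\Onr$ with $f^{N-n}(t_1)\equiv t\bmod\gp$. Then $v_\gp(F(t_1))\ge2$ and $v_\gp(F'(t_1))\ge1$. So \ref{rega} and \ref{regb} are equivalent.

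In case \ref{case3}, a solution $(t,n)$ of \eqref{eq:bad} gives the solution $(f^{n-1}(t),1)$. Thus we may restrict to $n\le N_\gp$ in all cases. Any solution $t$ then has the same residue as an integral root $\theta$ of $g_\gp(x)$. Conversely, if $t$ has the same residue as such a root, then $v_\gp(f'(t))\ge1$. Non-integral roots satisfy \eqref{eq:criteria} automatically. It therefore suffices to show that
\[
v_\gp(F(\theta))>1\iff v_\gp(F(t))>1,\qquad F(x)=f^n(x)-a,\quad n\le N_\gp,
\]
whenever $t\in\Onr$ has the same residue as an integral root $\theta$ of $g_\gp(x)$.

We may assume that this residue is a root of $F(x)$ modulo $\gp$, say of multiplicity $m$. Let $\psi(x)$ be the scaled irreducible factor of $f'(x)$ vanishing at $\theta$ in case \ref{case1}, and let $\psi(x)=g_\gp(x)$ otherwise. Let $k$ be the multiplicity of the residue as a root of $\psi(x)$. Then $m>k$. This holds by definition in case \ref{case1}, because $m\ge2$ and $k=1$ in case \ref{case2}, and because $m=pk$ in case \ref{case3}. From $\psi(\theta)=0$ we get $v_\gp(\theta-t)\ge1/k>1/m$. The Taylor coefficients of $F(x)$ at $t$ of order less than $m$ have valuation at least $1$. Hence $v_\gp(F(\theta)-F(t))>1$, as required.
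\end{proof}

\begin{definition}
A \textit{break} of $f(x)$ is a pair $(a,n)$, with $a\in\Ocal_K$ and $n\ge1$, such that $f^n(x)-a$ is regular and reducible over $K$, while $f^{n-1}(x)-a$ is irreducible. Here $f^0(x)=x$.
\end{definition}

By Theorem \ref{Thm:Uchida} and Lemma \ref{Lem:Regular}, the equivalence \eqref{eq:equiv} can fail only if $(a,n)$ is a break for some $n\le N$. Our task is therefore to describe the breaks. Given one, we always write
\[
f^n(x)-a=\kappa\,G(x)H(x),
\]
where $\kappa\in\Ocal_K^\times$, the polynomials $G(x),H(x)\in\Ocal_K[x]$ are monic and nonconstant, and $G(x)$ is irreducible.

\begin{lemma}[Factors at a Break]\label{Lem:Break}
Let $(a,n)$ be a break.
\begin{enumerate}[label=\alph*), ref=\alph*)]
\item\label{bra} The polynomial $f^n(x)-a$ is separable, and $G(x)$ and $H(x)$ generate the unit ideal of $\Ocal_K[x]$. If $G(\beta)=H(\gamma)=0$, then $\beta-\gamma$ is a unit. In particular, $\Res(G,H)\in\Ocal_K^\times$.
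\item\label{brb} There is $s\in\{\frac1d,\dots,\frac{d-1}d\}$ such that, for each root $w$ of $f^{n-1}(x)-a$, exactly $sd$ points of $f^{-1}(w)$ are roots of $G(x)$. Thus $\deg G=sd^n$, and every root of $f^n(x)-a$ has degree at least $d^{n-1}$ over $K$.
\item\label{brc} We have $f^j(a)\ne a$ for $1\le j<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a maximal ideal $\gm$ contained two complementary factors of $f^n(x)-a$, then $\gm^2$ would contain their product. This gives the first sentence of \ref{bra}. It follows that $H(\beta)$ is a unit, and so is its divisor $\beta-\gamma$. Part \ref{brb} holds because the Galois group is transitive on the roots $w$, and any irreducible factor can serve as $G(x)$. For \ref{brc}, note that $f^j(x)-a$ is irreducible of degree greater than $1$.
\end{proof}

\section{Results on dynamical irreducibility}\label{sec:irred}

We write $h$ for the absolute logarithmic Weil height and $\log^+t=\max(\log t,0)$. We use Liouville's inequality $\big|\log|\xi|\big|\le[\QQ(\xi):\QQ]\,h(\xi)$ for nonzero algebraic $\xi\in\CC$. Critical points are finite and are counted with multiplicity. In arguments with sequences we omit the index.

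\subsection{Integral critical points}

\begin{theorem}\label{Thm:PCF}
Suppose that for each prime power $p^e$ exactly dividing $d$ there is a prime $\gp\mid p$ such that the reduction of $f(x)$ lies in $k_\gp[x^{p^e}]$. Then $f(x)$ has no breaks. The hypothesis holds if the critical points of $f(x)$ are algebraic integers, and in particular if $f(x)$ is PCF.
\end{theorem}

\begin{proof}
Let $(a,n)$ be a break. Modulo $\gp$, the polynomial $f^n(x)-a$ is a $p^{en}$-th power, and its factors $G(x)$ and $H(x)$ are coprime. So $G(x)$ is a $p^{en}$-th power modulo $\gp$, and $p^{en}\mid\deg G$. Varying $p$ gives $d^n\mid\deg G$, which is impossible.

If the critical points $\theta$ are integral, then $f'(x)=du\prod(x-\theta)$ lies in $d\,\Ocal_K[x]$. Hence the coefficient of $x^i$ in $f(x)$ lies in every $\gp\mid p$ unless $p^e\mid i$. Finally, a point with finite orbit is a root of some $f^i(x)-f^j(x)$ with $i>j$, so it is integral.
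\end{proof}

\subsection{Resultants and lemniscates}

Let $F(x)=\kappa G(x)H(x)\in\CC[x]$ be separable of degree $D$, where $G(x)$ and $H(x)$ are monic and $\deg G=sD$ with $0<s<1$. For $t>0$, let $U$ run through the components of $\{|F|<t\}$. By the maximum principle each $U$ is simply connected. If $U$ contains $e_U$ roots of $F(x)$, then it contains $e_U-1$ critical points, by the Riemann--Hurwitz formula. Let $m_U$ be the number of roots of $G(x)$ in $U$, and put $\xi_U=m_U-se_U$. Since $\sum\xi_U=0$, we have
\begin{equation}\label{eq:Psi}
\Psi(t):=\sum_U\frac{m_U(e_U-m_U)}{e_U}=s(1-s)D-\sum_U\frac{\xi_U^2}{e_U}.
\end{equation}
A term of the first sum is $0$ if $e_U=1$, and is at most $e_U/4\le(e_U-1)/2$ otherwise. Hence
\begin{equation}\label{eq:PsiN}
0\le\Psi(t)\le\tfrac12\Ncal(t),
\end{equation}
where $\Ncal(t)$ is the number of critical points $z$ of $F(x)$ with $|F(z)|<t$.

\begin{lemma}[The Lemniscate Inequality]\label{Lem:Lemniscate}
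For every $R>0$,
\[
\log|\Res(G,H)|\ge s(1-s)D\log\frac R{|\kappa|}-\int_0^R\Psi(t)\,\frac{dt}t.
\]
\end{lemma}

\begin{proof}
The function $w=(1-s)\log|G|-s\log|H|$ is harmonic away from the roots of $F(x)$, including at infinity, where it vanishes. We have $|\nabla w|=|\rho|$ with $\rho=G'/G-sF'/F$. For small $\varepsilon>0$ put
\[
I(\varepsilon)=\frac1{2\pi}\iint_{|F|>\varepsilon}|\rho|^2\,dA.
\]
The curve $|F|=\varepsilon$ consists of one small oval around each root. On the oval around a root $\beta$ of $G(x)$ we have $w=(1-s)\log(\varepsilon/|\kappa|)-\log|H(\beta)|+o(1)$, and the outward flux of $\nabla w$ is $2\pi(1-s)$. Around a root $\gamma$ of $H(x)$ we have $w=\log|G(\gamma)|-s\log(\varepsilon/|\kappa|)+o(1)$, and the flux is $-2\pi s$. Green's formula therefore gives
\begin{equation}\label{eq:Green}
I(\varepsilon)=\log|\Res(G,H)|-s(1-s)D\log(\varepsilon/|\kappa|)+o(1)\qquad(\varepsilon\to0).
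\end{equation}

Now suppose that $t$ is not the modulus of a critical value. The argument principle gives $\int_{\partial U}|F'/F|\,|dx|=2\pi e_U$ and $\int_{\partial U}\rho\,dx=2\pi i\,\xi_U$. By the Cauchy--Schwarz inequality,
\[
\frac1{2\pi}\int_{\partial U}\frac{|\rho|^2}{|F'/F|}\,|dx|\ge\frac{\xi_U^2}{e_U}.
\]
The coarea formula for $\log|F|$, together with \eqref{eq:Psi}, now yields
\[
I(\varepsilon)\ge\int_\varepsilon^R\big(s(1-s)D-\Psi(t)\big)\frac{dt}t.
\]
Compare this with \eqref{eq:Green} and let $\varepsilon\to0$.
\end{proof}

To apply the lemma we need the critical values of a composition $\varphi\circ f^l$. By the chain rule, its values at its critical points are
\begin{equation}\label{eq:critvals}
\begin{aligned}
&\varphi(z),\text{ taken $d^l$ times},&&\text{for each critical point $z$ of $\varphi(x)$};\\
&\varphi(f^i(\theta)),\text{ taken $d^{l-i}$ times},&&\text{for each critical point $\theta$ of $f(x)$ and $1\le i\le l$}.
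\end{aligned}
\end{equation}

\begin{theorem}[Breaks over $\QQ$]\label{Thm:Q}
Let $K=\QQ$, and let $B$ be as in Theorem \ref{Thm:Main}. Every break $(a,n)$ has $|a|\le(2B)^{d^3}$.
\end{theorem}

\begin{proof}
Put $R=|a|/2$. We may assume $R\ge B+2$. By Lemma \ref{Lem:Break}, $|\Res(G,H)|=|\kappa|=1$ and $s(1-s)\ge(d-1)/d^2$. So Lemma \ref{Lem:Lemniscate}, \eqref{eq:PsiN}, and \eqref{eq:critvals} give
\begin{equation}\label{eq:Qineq}
\frac{d-1}{d^2}\log R\le\frac12\sum_{i=1}^nd^{-i}\sum_\theta\log^+\frac R{|f^i(\theta)-a|}.
\end{equation}
A nonzero term has $R<|f^i(\theta)|<3R$. Since $|f(z)|\ge3|z|$ for $|z|\ge B+2$, each $\theta$ gives at most one such term. Thus at most $d-1$ indices $i$ contribute.

Fix such an $i$ and put $Y=B^{2d^i}$. Every critical point has $|\theta|\le B$, and $|f(z)|\le B\max(1,|z|)^d$ for all $z$. So $|f^i(\theta)|\le Y$ for all $\theta$. It follows that $R<Y$ and that $|f^i(\theta)-a|\le3Y$ for all $\theta$. The number $d^{d^i}\prod_\theta(f^i(\theta)-a)=\pm\Res(f',f^i-a)$ is a nonzero integer. Hence
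\[
d^{-i}\sum_\theta\log^+\frac R{|f^i(\theta)-a|}\le d^{-i}\sum_\theta\log\frac{3Y}{|f^i(\theta)-a|}\le2(d-1)\log B+\log(3d).
\]
Now \eqref{eq:Qineq} gives $|a|\le2(3d)^{d^2/2}B^{d^2(d-1)}$. This is at most $(2B)^{d^3}$, because $3d\le4^d/2$.
\end{proof}

\subsection{Base points of small height}

Over a general number field, some conjugate of $a$ may lie very close to a critical orbit, and the argument above no longer suffices. Our first step is to bound $n$ in terms of $h(a)$.

After an embedding $K\subset\CC$ has been chosen, let $\Gcal(z)=\lim d^{-n}\log^+|f^n(z)|$, and let $\mu$ be the equilibrium measure of the Julia set of $f(x)$. Recall that $\Gcal$ vanishes exactly at the points with bounded orbit, and that
\begin{equation}\label{eq:potential}
\int\log|x-z|\,d\mu(x)=\Gcal(z)-\frac{\log|u|}{d-1}\qquad\text{for all }z\in\CC.
\end{equation}
Let $\hat h=h+O(1)$ be the canonical height of $f(x)$. We need the following case of \cite[Theorem 3.1]{Yuan}. It is obtained by pulling back the canonical metric of $f(x)$ to the smooth projective model of the curve.

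\begin{theorem}[Equidistribution]\label{Thm:Equi}
Let $M/K$ be finite, and let $C(x,y)\in M[x,y]$ be absolutely irreducible and monic of degree $\delta\ge1$ in $y$. Take a sequence of distinct algebraic points $(\beta,\gamma)$ on $C=0$ with $\hat h(\beta)\to0$. For each embedding $M\subset\CC$, the uniform probability measures on the conjugates of $(\beta,\gamma)$ over $M$ converge weakly to $\delta^{-1}x^*\mu$.
\end{theorem}

Here are the curves that we use. Fix $j\ge1$, and let $\Gamma_j$ be the group of $d^j$-th roots of unity. Up to a constant, $f^j(y)-f^j(x)$ is a product of absolutely irreducible polynomials $C(x,y)$ that are monic in $y$. The homogeneous part of top degree of such a factor is $\prod_{\zeta\in Z_C}(y-\zeta x)$, and the sets $Z_C$ partition $\Gamma_j$. We call $C$ a \textit{Sylow factor} of level $j$ if $Z_C$ contains a generator of a nontrivial Sylow subgroup of $\Gamma_j$.

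\begin{lemma}[Sylow Factors]\label{Lem:Sylow}
Fix $j\ge1$.
\begin{enumerate}[label=\alph*), ref=\alph*)]
\item\label{sya} If $C$ is a Sylow factor, then $C(x,x)$ divides $f'(f^{j-1}(x))$ in $\ol K[x]$, and its leading coefficient is an algebraic integer that is not a unit.
\item\label{syb} Suppose that $f^j(x)-w$ is separable. Join two of its roots $\beta,\gamma$ by an edge whenever $C(\beta,\gamma)=0$ for some Sylow factor $C$. The resulting graph is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z_C\not\subset\Gamma_{j-1}$, the factor $C$ divides $\big(f^j(y)-f^j(x)\big)/\big(f^{j-1}(y)-f^{j-1}(x)\big)$. Setting $y=x$ gives the divisibility. We have $1\notin Z_C$, since $1$ belongs to the factor $y-x$. So the leading coefficient of $C(x,x)$ is $\prod_{\zeta\in Z_C}(1-\zeta)$. It is not a unit, because some $\zeta\in Z_C$ has prime power order.

For \ref{syb} we work over $\CC$. If $w$ is not a critical value of $f^j(x)$, each ordered pair of roots lies on exactly one factor $C$, and this factor stays the same as $w$ moves. So the graph does not depend on $w$ up to isomorphism. As $w\to+\infty$, the roots can be labeled $\beta_\xi\sim\xi\beta_1$ with $\xi\in\Gamma_j$. Comparing terms of top degree, we see that $(\beta_\xi,\beta_{\zeta\xi})$ lies on the factor with $\zeta\in Z_C$. Thus the graph contains the Cayley graph of $\Gamma_j$ with respect to a generating set.
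\end{proof}

\begin{theorem}[Breaks Occur Early]\label{Thm:Small}
There is a constant $A$, depending only on $K$ and $f(x)$, such that every break $(a,n)$ satisfies $d^n\le A(1+h(a))$.
\end{theorem}

\begin{proof}
Suppose that there is a sequence of breaks with $(1+h(a))/d^n\to0$. In particular $n\to\infty$. We claim that for each fixed $j\ge1$, after passing to a subsequence, there are an embedding $\sigma\colon K\to\CC$, a critical point $\theta$ of $\sigma f$ with bounded orbit, and $\eta>0$ such that
\begin{equation}\label{eq:close}
\big|(\sigma f)^{n-j+1}(\theta)-\sigma a\big|\le\exp(-\eta d^n).
\end{equation}

Granting this, apply it successively for $j=1,\dots,(d-1)[K:\QQ]+1$. Two indices $j<j'$ give the same $\sigma$ and $\theta$. Put $q=j'-j$ and $y=(\sigma f)^{n-j'+1}(\theta)$. Then $y$ stays bounded, and both $y$ and $(\sigma f)^q(y)$ lie within $\exp(-\eta d^n)$ of $\sigma a$ for some $\eta>0$. Hence
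\[
|\sigma(f^q(a)-a)|=O\big(\exp(-\eta d^n)\big).
\]
But $f^q(a)-a$ is nonzero by Lemma \ref{Lem:Break}\,\ref{brc}, and its height is $O(1+h(a))=o(d^n)$. This contradicts Liouville's inequality.

It remains to prove the claim. Let $w$ be a root of $f^{n-j}(x)-a$. By Lemma \ref{Lem:Break}\,\ref{brb}, the fiber $f^{-j}(w)$ contains roots of both $G(x)$ and $H(x)$. Lemma \ref{Lem:Sylow}\,\ref{syb} then gives roots $\beta,\gamma$ of $f^n(x)-a$ and a Sylow factor $C$ of level $j$ such that $C(\beta,\gamma)=0$ and $\beta-\gamma$ is a unit. The degree of $\beta$ over $K$ is at least $d^{n-1}$. Passing to a subsequence, we may therefore assume that $C$ is fixed and that the points $(\beta,\gamma)$ are distinct. Let $M/K$ be a finite extension over which $C$ is defined. Put $\delta=\deg_yC$ and $\Phi(x)=C(x,x)$, and let $\Lambda$ be the leading coefficient of $\Phi(x)$.

Suppose that for every embedding $M\subset\CC$ and every root $z\in\CC$ of $\Phi(x)$ we had
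\begin{equation}\label{eq:notclose}
\liminf d^{-n}\log|f^n(z)-a|\ge\Gcal(z).
\end{equation}
Fix an embedding. Let $\nu$ be the uniform probability measure on the conjugates of $(\beta,\gamma)$ over $M$, and let $\omega$ be the one on all roots of $f^n(x)-a$. On these roots $\Gcal=d^{-n}\Gcal(a)\to0$, so they stay in a fixed compact set. They have canonical height $d^{-n}\hat h(a)\to0$, and they form at most $d$ orbits over $K$, each of size at least $d^{n-1}$. Theorem \ref{Thm:Equi}, applied to $C$ and to a line, gives
\[
\nu\to\delta^{-1}x^*\mu\qquad\text{and}\qquad\omega\to\mu.
\]
The degree bound also gives $x_*\nu\le d\,[M:K]\,\omega$.

By \eqref{eq:potential} and \eqref{eq:notclose}, $\liminf\int\log|x-z|\,d\omega\ge\int\log|x-z|\,d\mu$ for each root $z$ of $\Phi(x)$. The function $\log\max(|x-z|,\varepsilon)$ is continuous, so subtraction gives
\begin{equation}\label{eq:UI}
\limsup\int\log^+\frac\varepsilon{|x-z|}\,d\omega\le\int\log^+\frac\varepsilon{|x-z|}\,d\mu.
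\end{equation}
The right side tends to $0$ with $\varepsilon$. Next, $x-y$ divides $C(x,x)-C(x,y)$. So there is $c_0>0$ with $|x-y|\ge c_0\prod_z|x-z|$ on the supports of all the $\nu$, where $z$ runs through the $\delta$ roots of $\Phi(x)$. On these supports we thus have
\[
\log|x-y|\ge\log\max\big(|x-y|,c_0\varepsilon^\delta\big)-\sum_z\log^+\frac\varepsilon{|x-z|}.
\]
Integrate against $\nu$, use \eqref{eq:UI} and the bound on $x_*\nu$, and then let $\varepsilon\to0$. We obtain
\[
\liminf\int\log|x-y|\,d\nu\ge\frac1\delta\int\log|x-y|\,d(x^*\mu)=\frac1\delta\int\log|\Phi|\,d\mu\ge\frac{\log|\Lambda|}\delta-\frac{\log|u|}{d-1}.
\]
Now sum over all embeddings of $M$. The integrals against $\nu$ add up to $0$, because $\beta-\gamma$ is a unit. The right sides add up to $\delta^{-1}\log|N_{M/\QQ}(\Lambda)|$, which is positive by Lemma \ref{Lem:Sylow}\,\ref{sya}. This is a contradiction.

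So \eqref{eq:notclose} fails for some embedding and some $z$. If $\Gcal(z)$ were positive, \eqref{eq:notclose} would hold, since $\log^+|a|=o(d^n)$. Hence $\Gcal(z)=0$, and $|f^n(z)-a|\le\exp(-\eta d^n)$ along a subsequence for some $\eta>0$. By Lemma \ref{Lem:Sylow}\,\ref{sya}, $\theta=f^{j-1}(z)$ is a critical point. This proves \eqref{eq:close}.
\end{proof}

\subsection{Base points of large height}

In the next two lemmas we fix an embedding $K\subset\ol\QQ\subset\CC$. Write $\|\cdot\|$ for the distance to the nearest integer. If a nonconstant $P(x)\in\CC[x]$ has distinct roots $z$ with multiplicities $e_z$, put
\[
V_s(P)=\frac1{\deg P}\sum_z\frac{\|se_z\|^2}{e_z}.
\]
This measures the obstruction to dividing every multiplicity in the ratio $s:(1-s)$. For $c\in\PP^1(\CC)$, put $\lambda(b,c)=\log^+(1/|b-c|)$ if $c\in\ol\QQ$. If $c$ is transcendental or $\infty$, put $\lambda(b,c)=0$, and read any term containing this factor as $0$.

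\begin{lemma}[The Resultant at One Place]\label{Lem:Local}
Fix a nonconstant $\varphi(x)\in\ol\QQ[x]$ and $0<s<1$. Consider a sequence of separable polynomials
\[
F(x)=\varphi(f^l(x))-b=\kappa G(x)H(x)
\]
of degree $D$, with $G(x),H(x)\in\CC[x]$ monic and $\deg G=sD$. Assume that the $b$ are algebraic of bounded degree, that $h(b)\to\infty$ and $l=o(h(b))$, and that $b\to c\in\PP^1(\CC)$. Then
\[
\frac{\log|\Res(G,H)|}D\ge s(1-s)\Big(\log^+|b|-\log|\kappa|-\lambda(b,c)\Big)+V_s(\varphi\circ f^l-c)\,\lambda(b,c)-o(h(b)).
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lem:Lemniscate} with $R=|b|/2$ if $c=\infty$ and with $R=1$ otherwise. In both cases $\log R=\log^+|b|+O(1)$. Let $\Ncal_1(t)$ count the critical points $z$ of $F(x)$ with $|F(z)|<t$ and $\varphi(f^l(z))\ne c$. We first show that
\begin{equation}\label{eq:N1}
\frac1D\int_0^R\Ncal_1(t)\,\frac{dt}t=o(h(b)).
\end{equation}
The integral is the sum of $\log^+(R/|y-b|)$ over the values $y\ne c$ listed in \eqref{eq:critvals}. For each fixed $y\ne c$ this term is eventually bounded. For $y=\varphi(f^i(\theta))$ it is $O(h(b)+d^i)$ uniformly in $i$, by Liouville's inequality, since $y\ne b$ and $h(y)=O(d^i)$. Use the first bound for $i\le i_0$ and the second for $i>i_0$. The left side of \eqref{eq:N1} is then at most $O_{i_0}(1)+O(d^{-i_0}h(b)+l)$. As $i_0$ is arbitrary, \eqref{eq:N1} follows.

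If $c\notin\ol\QQ$, then $\Ncal=\Ncal_1$, and \eqref{eq:PsiN} finishes the proof. Let $c\in\ol\QQ$, so that eventually $0<|b-c|<1$. For $t\le|b-c|$ we still have $\Psi(t)\le\Ncal_1(t)/2$. For $t>|b-c|$, each component $U$ contains roots of $\varphi\circ f^l-c$ of total multiplicity $e_U$. If $r_U$ of them are distinct, they account for $e_U-r_U$ of the critical points in $U$. Hence $\Ncal_1(t)=\sum_U(r_U-1)$. If $U$ contains a single such root $z$, then $\xi_U^2/e_U\ge\|se_z\|^2/e_z$. The other components contain at most $2\Ncal_1(t)$ such roots in all, and each has $\|se_z\|^2/e_z\le1/4$. So \eqref{eq:Psi} gives
\[
\Psi(t)\le\big(s(1-s)-V_s(\varphi\circ f^l-c)\big)D+\tfrac12\Ncal_1(t)\qquad(t>|b-c|).
\]
Integrating and using \eqref{eq:N1} completes the proof.
\end{proof}

\begin{lemma}[Multiplicities]\label{Lem:Mult}
Assume that $f(x)$ is not PCF.
\begin{enumerate}[label=\alph*), ref=\alph*)]
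\item\label{mua} If $y_1\ne y_2$ and $l\ge0$, then $f^l(x)-y_1$ and $f^l(x)-y_2$ together have at least $d^{l-3}$ simple roots.
\item\label{mub} Let $s\in\QQ$ have denominator $q$. If $P(x)$ has degree divisible by $q$ and is not a $q$-th power in $\CC[x]$, then $\inf_{l\ge0}V_s(P\circ f^l)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there are $S$ simple roots in \ref{mua}, then the two fibers contain at least $d^l-S/2$ of the $d^l-1$ critical points of $f^l(x)$. So $S\ge2$, which suffices for $l\le3$. Now let $l>3$, and let $\theta$ be a critical point with infinite orbit. One of $f(\theta),f^2(\theta),f^3(\theta)$ differs from $y_1$ and $y_2$. By \eqref{eq:critvals}, its fiber contains at least $d^{l-3}$ further critical points. Hence $S\ge2d^{l-3}$.

In \ref{mub}, the multiplicities of the roots of $P(x)$ add up to a multiple of $q$. So there are two roots $y_1,y_2$ whose multiplicities $e_1,e_2$ are not divisible by $q$. By \ref{mua}, $P\circ f^l$ has at least $d^{l-3}$ roots of multiplicity $e_1$ or $e_2$. Thus $V_s(P\circ f^l)\ge d^{-3}(q\deg P)^{-2}$.
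\end{proof}

We use Roth's theorem in the following form \cite[Section 6.2]{BG}. For each embedding $\sigma\colon K\to\CC$ fix $c_\sigma\in\PP^1(\CC)$, compatibly with complex conjugation. Then, as $a\in K$ and $h(a)\to\infty$,
\begin{equation}\label{eq:Roth}
\sum_{c_\sigma=\infty}\log^+|\sigma a|+\sum_\sigma\lambda(\sigma a,c_\sigma)\le(2+o(1))\,[K:\QQ]\,h(a).
\end{equation}

\begin{theorem}[Finiteness of Breaks]\label{Thm:Finite}
For all but finitely many breaks $(a,n)$ of $f(x)$, we have $n=1$ and $a$ is of Kummer type.
\end{theorem}

\begin{proof}
Take an infinite sequence of distinct breaks. It suffices to find a subsequence whose terms have the stated form. By Theorem \ref{Thm:PCF}, $f(x)$ is not PCF. Put
\[
T=[K:\QQ]\,h(a)=\sum_\sigma\log^+|\sigma a|.
\]
Theorem \ref{Thm:Small} and Northcott's theorem give $T\to\infty$ and $n=O(\log T)$. We may assume that the number $s$ of Lemma \ref{Lem:Break} is constant. We may also assume that, for every $\sigma$, we have $\sigma a\to c_\sigma\in\PP^1(\CC)$ and $\lambda(\sigma a,c_\sigma)/T\to\ell_\sigma$. By \eqref{eq:Roth}, $\sum_\sigma\ell_\sigma\le1$.

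\smallskip
\textit{Step 1. Some $f(x)-c$ is a constant times a proper power.} Apply Lemma \ref{Lem:Local} at each $\sigma$ with $\varphi=\sigma f$, $l=n-1$, and $b=\sigma a$. Add the results and divide by $T$. Since $\Res(G,H)$ and $\kappa$ are units, we get
\[
0\ge s(1-s)\Big(1-\sum_\sigma\ell_\sigma\Big)+\sum_{\ell_\sigma>0}\ell_\sigma\,V_s(\sigma f^n-c_\sigma)-o(1).
\]
Therefore $\sum_\sigma\ell_\sigma=1$, and $V_s(\sigma f^n-c_\sigma)\to0$ whenever $\ell_\sigma>0$. The denominator $q\ge2$ of $s$ divides $d$. So Lemma \ref{Lem:Mult}\,\ref{mub} shows that $\sigma f(x)-c_\sigma$ is a $q$-th power in $\CC[x]$ for these $\sigma$.

A fiber of $f(x)$ without simple points contains at least $d/2$ critical points, so there is at most one such fiber. Hence there is exactly one $c\in\ol K$ for which $f(x)-c$ is a proper power in $\ol K[x]$. By uniqueness $c\in K$, and $c_\sigma=\sigma c$ whenever $\ell_\sigma>0$.

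For $i\ge1$, let $k_i\ge2$ be the greatest common divisor of the multiplicities of the roots of $f^i(x)-c$. Then $f^i(x)-c$ is a unit times $Q_i(x)^{k_i}$, where $Q_i(x)\in K[x]$ is monic and is not a proper power in $\ol K[x]$. The $k_i$ are bounded. Indeed, $f^2(x)$ has at least two critical values because $f(x)$ is not PCF, so $f^2(x)-c$ has two distinct roots. By Lemma \ref{Lem:Mult}\,\ref{mua}, every $f^i(x)-c$ with $i\ge2$ then has a root of multiplicity at most $d^2$. So we may assume that $k_n=k$ is constant.

\smallskip
\textit{Step 2. The factorization respects this power.} We have $f^n(x)-a=\kappa Q_n(x)^k-(a-c)$, and $a\ne c$ by separability. So the roots of $f^n(x)-a$ fall into $k$ fibers of $Q_n(x)$, which we call \textit{blocks}. The Galois group of $K$ permutes the blocks and is transitive on the roots of $G(x)$. Hence, if $r$ blocks contain roots of $G(x)$, these roots make up the same proportion $s'=sk/r$ of each of them. We may assume that $r$ is constant. We claim that $s'=1$.

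Suppose that $s'<1$. Let $\Pi$ be the product of the differences $\beta-\gamma$, where $\beta$ is a root of $G(x)$ and $\gamma$ is a root of $H(x)$ in the same block. Then $\Pi\in\Ocal_K^\times$ by Lemma \ref{Lem:Break}\,\ref{bra}. Let $m$ be the least value of $n$ in our sequence, and for each $\sigma$ choose $\varphi_\sigma(x)$ with $\varphi_\sigma^k=\sigma(f^m-c)$. Under $\sigma$, the blocks become the sets of roots of the polynomials
\[
\varphi_\sigma\big((\sigma f)^{n-m}(x)\big)-b,\qquad b^k=\sigma(a-c).
\]
These have degree $d^n/k$, and their leading coefficients have modulus $|\sigma\kappa|^{1/k}$. For $r$ of the values $b$, the polynomial splits into a part dividing $\sigma G$ and a part dividing $\sigma H$, with degrees in the ratio $s':(1-s')$. The product of the $r$ resultants is $\pm\sigma\Pi$.

Number these $r$ values of $b$, and pass to a subsequence on which each has a limit $b_\infty\in\PP^1(\CC)$. We have
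\[
h(b)=\frac{h(a)}k+O(1)\qquad\text{and}\qquad\log^+|b|=\frac1k\log^+|\sigma a|+O(1).
\]
If $\ell_\sigma=0$, then $\lambda(b,b_\infty)=o(T)$. Indeed, if $b_\infty\in\ol\QQ$, then $c_\sigma=\sigma c+b_\infty^k\in\ol\QQ$ and $|\sigma a-c_\sigma|=O(|b-b_\infty|)$. If $\ell_\sigma>0$, then $b_\infty=0$ and $\lambda(b,0)=\ell_\sigma T/k+o(T)$.

Since $m$ occurs in the sequence, $s'\deg\varphi_\sigma$ is an integer. Also $\varphi_\sigma(x)$ is not a proper power. So Lemma \ref{Lem:Mult}\,\ref{mub} gives $\eta>0$ with $V_{s'}(\varphi_\sigma\circ(\sigma f)^l)\ge\eta$ for all $\sigma$ and $l$. Now apply Lemma \ref{Lem:Local}, with $s'$ in place of $s$, to each $\sigma$ and each of the $r$ values of $b$, and add. Since $\Pi$ and $\kappa$ are units and $\sum\ell_\sigma=1$, the result is
\[
0\ge\frac{r\eta}k\,T-o(T).
\]
This contradiction proves that $s'=1$. Thus each block consists only of roots of $G(x)$ or only of roots of $H(x)$.

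\smallskip
\textit{Step 3. Conclusion.} The values of $Q_n(x)$ on the blocks form a coset of the group of $k$-th roots of unity, and this group is generated by elements of prime power order. So there are a block $Q_n^{-1}(b)$ of roots of $G(x)$ and a block $Q_n^{-1}(\zeta b)$ of roots of $H(x)$, where $\zeta\ne1$ has prime power order. For $\beta$ in the first block,
\[
(1-\zeta)b=Q_n(\beta)-\zeta b=\prod_{Q_n(\gamma)=\zeta b}(\beta-\gamma)
\]
is a unit. As $a-c=\kappa b^k$, the number $1/(a-c)$ is a unit times $(1-\zeta)^k$. It is therefore a non-unit of $\Ocal_K$. Hence $c\notin\Ocal_K$, and
\[
(a-c)\Ocal_K=\Ocal_K+(a-c)\Ocal_K=\Ocal_K+c\,\Ocal_K.
\]
So $a$ is of Kummer type.

Finally, suppose that $n\ge2$, and note that $k_{n-1}\mid k_n$. If $k_{n-1}=k_n$, then $Q_n(x)$ is a constant times $Q_{n-1}(f(x))$. Each block is then a union of fibers of $f(x)$, contrary to Lemma \ref{Lem:Break}\,\ref{brb}. If $k_{n-1}<k_n$, then $Q_{n-1}(f(x))$ is a $p$-th power in $\ol K[x]$ for some prime $p$, while $Q_{n-1}(x)$ has a root $y$ of multiplicity prime to $p$. So $f(x)-y$ is a $p$-th power, and $y=c$ by uniqueness. But then $f^{n-1}(c)=c$, which forces $c\in\Ocal_K$. Hence $n=1$.
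\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Recall that \eqref{eq:equiv} holds for all $N$ unless $a$ occurs in a break. Let $E$ consist of the $a$ that occur in the finitely many breaks excluded in Theorem \ref{Thm:Finite}. If $a\notin E$ occurs in a break, then $a$ is of Kummer type and $f(x)-a$ is reducible. This proves the main assertion. Parts \ref{MainPCF} and \ref{MainQ} follow from Theorems \ref{Thm:PCF} and \ref{Thm:Q}. For part \ref{MainN0}, Theorem \ref{Thm:Finite} gives an $N_0\ge1$ with $n\le N_0$ for every break $(a,n)$. If $a$ occurs in a break, then $f^{N_0}(x)-a$ is reducible.
\end{proof}

\section{Applications to specific families of polynomials}\label{sec:appl}

\subsection{PCF compositions}
The following family is introduced in \cite[Section 4.3]{KSW}. It is treated there for $m$ a power of $2$, with dynamical irreducibility as a hypothesis.

\begin{theorem}\label{Thm:Family}
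Let $m\ge2$, let $\zeta\in K$ satisfy $\zeta^{2m-1}=(-1)^{m-1}$, and put $f(x)=x^{2m}+2\zeta x^m$. For $a\in\Ocal_K$, the pair $(f(x),a)$ is dynamically monogenic if and only if the following two conditions hold.
\begin{enumerate}[label=\textbf{\arabic*.}, ref=\arabic*]
\item\label{Fam1} If $\gp\nmid2m$, then $\gp^2$ divides neither $a$ nor $a+\zeta^2$.
\item\label{Fam2} If $\gp\mid2m$, then $f(t)\equiv a\bmod\gp^2$ has no solution $t\in\Onr$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $f'(x)=2mx^{m-1}(x^m+\zeta)$. The critical values are $0$ and $-\zeta^2$, and both are fixed. So $f(x)$ is PCF, and by Theorem \ref{Thm:Main} and Lemma \ref{Lem:Regular} we only need to decide when \eqref{eq:bad} has a solution. If $\gp\nmid2m$, every root of $f'(x)$ modulo $\gp$ lifts to a critical point in $\Onr$. This gives Condition \ref{Fam1}. If $\gp\mid2m$, then $f'(x)\equiv0\bmod\gp$, which gives Condition \ref{Fam2}.
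\end{proof}

Suppose that $m$ is a power of $2$, that $\zeta$ has order $4m-2$, and that $K=\QQ(\zeta)$. Each $\gp\mid2$ has $2m$ residue classes, so $f(x)-a\equiv(x-a)^{2m}\bmod\gp$. Condition \ref{Fam2} then says that $\gp^2\nmid f(a)-a$. This answers \cite[Question 4.12]{KSW} affirmatively. In that case one could also apply Eisenstein's criterion to $f^n(x+a)-a$. In general no totally ramified prime is available, as $a=1$ shows in the next example.

\begin{example}
For $a\in\ZZ$, the pair $(x^6+2x^3,a)$ is dynamically monogenic if and only if $a(a+1)$ is squarefree and $a\not\equiv3\bmod9$.

To see this, take $m=3$ and $\zeta=1$. Since $f(t)+1=(t^3+1)^2$, Condition \ref{Fam2} at $2$ excludes exactly $a\equiv0,-1\bmod4$. At $3$ we have $f(t)\equiv y^2+2y\bmod9$, where $y$ is the Teichm\"uller representative of $t^3$. The values $y=0,1,-1$ exclude $a\equiv0,3,-1\bmod9$. Any other solution of $y^2+2y\equiv a$ would satisfy $y^4=-1$ and have trace $y+y^3\equiv-2\bmod9$. This is impossible, since $(y+y^3)^2=-2$.
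\end{example}

\subsection{The polynomial $x^2+x$}
We finish by showing that both kinds of exception in Theorem \ref{Thm:Main} occur. We use the following special case of \cite[Th\'eor\`eme 1.3]{MB}. If $P(t)\in\ZZ[t]$ is primitive, $\ell$ is prime, and $a_0\in\ZZ$ satisfies $\ell\nmid P(a_0)$, then there is an algebraic integer $a\in a_0+\ell\ZZ_\ell$ such that $P(a)$ is an algebraic unit.

\begin{theorem}\label{Thm:Sharp}
Let $f(x)=x^2+x$.
\begin{enumerate}[label=\textbf{\arabic*.}, ref=\arabic*]
\item If $\Ocal_K^\times$ is infinite, then $(a,1)$ is a break for infinitely many $a\in\Ocal_K$ of Kummer type.
\item For every $n\ge2$ there are a number field $K$ and $a\in\Ocal_K$ such that $(a,n)$ is a break.
\end{enumerate}
\end{theorem}

\begin{proof}
The critical point is $\theta=-1/2$, and $f^i(\theta)=A_i/2^{2^i}$ with $A_i$ an odd integer. Since $f'(x)\equiv1\bmod2$, the criteria impose no condition at the primes above $2$. They therefore hold to level $n$ whenever the primitive polynomial $P_n(t)=\prod_{i=1}^n(2^{2^i}t-A_i)$ takes a unit value at $a$.

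For the first part, take $a=(\varepsilon^2-1)/4$, where $\varepsilon\equiv1\bmod2$ is a unit. Then $P_1(a)=\varepsilon^2$, and $f(x)-a$ has the root $(\varepsilon-1)/2$. Here $a$ is of Kummer type with $c=-1/4$.

For the second part, let $\ell$ be a large prime. By Weil's bound for character sums, there is $a_0\in\ZZ$ such that $(-4)^{2^{i-1}}(f^i(\theta)-a_0)$ is a nonsquare modulo $\ell$ for $1\le i<n$ and a nonzero square for $i=n$. If $f^{i-1}(x)-a_0$ is irreducible over $\FF_\ell$ with root $\alpha$, this number is the norm of the discriminant of $f(x)-\alpha$. By induction, $f^{n-1}(x)-a_0$ is irreducible over $\FF_\ell$, while $f^n(x)-a_0$ is separable and reducible.

Choose an algebraic integer $a\in a_0+\ell\ZZ_\ell$ with $P_n(a)$ a unit. By Hensel's lemma, $f^n(x)-a$ has a proper monic factor over $\QQ_\ell$. Let $K\subset\QQ_\ell$ be the number field generated by $a$ and the coefficients of that factor. Over $K$, the polynomial $f^n(x)-a$ is regular and reducible, and $f^{n-1}(x)-a$ is irreducible.
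\end{proof}

\end{document}
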